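\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{definition}
\newtheorem{para}{}[section]
\newtheorem{definition}[para]{Definition}
\theoremstyle{plain}
\newtheorem{theorem}[para]{Theorem}
\newtheorem{lemma}[para]{Lemma}
\newtheorem{proposition}[para]{Proposition}
\newtheorem*{propA}{Proposition A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\numberwithin{equation}{para}

\newcommand\MM{\mathfrak M}
\newcommand\tMM{\widetilde{\mathfrak M}}
\newcommand\FF{\mathbf F}
\newcommand\chibar{\overline\chi}
\newcommand\hor{\partial_{\rm h}}
\newcommand\ver{\partial_{\rm v}}
\newcommand\voct{V_{\rm oct}}
\DeclareMathOperator\vol{vol}
\DeclareMathOperator\wt{wt}
\DeclareMathOperator\size{size}
\DeclareMathOperator\inter{int}
\DeclareMathOperator\rank{rank}

\begin{document}

\title{A short proof of Shalen's homology bounds for hyperbolic $3$-orbifolds}
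\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\MM$ be a closed, orientable hyperbolic $3$-orbifold whose fundamental group has no hyperbolic triangle subgroup. If its volume is below $0.07625$, $0.1525$ or $0.22875$, then $H_1(\MM;\FF_2)$ has dimension at most $18$, $22$ or $34$ respectively. When the singular set is a link, volumes below $0.305$, $0.4575$, $0.61$, $0.7625$ and $0.915$ give the bounds $7$, $9$, $10$, $19$ and $20$. These results, and the bounds for the underlying manifold from which they follow, contain the main theorems of Shalen's monograph \emph{Volume and homology for hyperbolic $3$-orbifolds} and improve most of its constants. The proof replaces the monograph's theory of sphere systems by one extremal choice.
\end{abstract}

\maketitle

\section{Introduction}

A closed, orientable hyperbolic $3$-orbifold $\MM$ of small volume has little mod $2$ homology. Shalen made this explicit in Theorems B, C and D of his monograph \cite{Sh}. The purpose of this paper is to prove those three theorems in a few pages.

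Two homology groups are involved. One is the orbifold group $H_1(\MM;\FF_2)=\pi_1(\MM)^{\rm ab}\otimes\FF_2$. The other is its quotient $H_1(|\MM|;\FF_2)$, where $|\MM|$ is the underlying $3$-manifold. The singular set $\Sigma\subset|\MM|$ is a disjoint union of circles and trivalent graphs. As in \cite{Sh}, we put $\lambda=2$ when $\Sigma$ is a (possibly empty) link and $\lambda=1$ otherwise. A \emph{negative turnover} is a sphere with three cone points and negative orbifold Euler characteristic.

For manifolds, bounds of this kind were found by Agol, Culler and Shalen \cite{ACS1,ACS2,CS}. For orbifolds, the closest work since \cite{Sh} is that of Futer and Shalen \cite{FS}. In the absence of negative turnovers, they describe the topology of $|\MM|$ when $\vol\MM<\lambda\voct/12\approx0.305\lambda$. Here $\voct=3.6638\ldots$ is the volume of the regular ideal octahedron. This covers the first third of the volume range of Theorem B, and they note that the orbifold homology bounds of \cite{Sh} are not subsumed by their results. For the full range we know of no earlier proof other than that of \cite{Sh}.

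We keep the lettering of \cite{Sh}. The first statement, which is Shalen's, reduces the problem to underlying manifolds.

\begin{propA}
Every closed, orientable $3$-orbifold $\MM$ has a covering $\tMM$ of degree at most $4$ with
$$\dim H_1(\MM;\FF_2)\le 3+\dim H_1(|\MM|;\FF_2)+4\dim H_1(|\tMM|;\FF_2).$$
If $\Sigma$ is a link, $\MM$ has a covering $\tMM$ of degree at most $2$ with
$$\dim H_1(\MM;\FF_2)\le 1+\dim H_1(|\MM|;\FF_2)+\dim H_1(|\tMM|;\FF_2).$$
\end{propA}

Almost all the work, both in \cite{Sh} and here, goes into the next statement.

\begin{thmB}
Let $\MM$ be a closed, orientable hyperbolic $3$-orbifold of volume $V<0.915\lambda$, with no embedded negative turnover. Put $m=\lfloor V/0.305\rfloor$ and $n=\lfloor V/(0.305\lambda)\rfloor$. Put $a=3$ if $V\le1.22$, and $a=5$ otherwise. Then
$$\dim H_1(|\MM|;\FF_2)\le\max\big(3,\ 1+m+(a-1)n\big).$$
\end{thmB}

Under the same hypotheses, the bound in \cite{Sh} is $\max\big(3,\ m+(3-\lambda)\max((3\lambda+1)n,\,n+2)\big)$. The two formulas take the following values.

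\begin{center}
\begin{tabular}{|l|ccc|ccccc|}
\hline
&\multicolumn{3}{c|}{$\lambda=1$}&\multicolumn{5}{c|}{$\lambda=2$}\\
$V<$&0.305&0.61&0.915&0.61&0.915&1.22&1.525&1.83\\ \hline
Theorem B&3&4&7&3&5&6&13&14\\
\cite{Sh}&4&9&18&3&9&10&18&19\\ \hline
\end{tabular}
\end{center}

Combining the two statements gives the bounds for orbifold homology.

\begin{thmC}
Let $\MM$ be a closed, orientable hyperbolic $3$-orbifold whose singular set is a link and whose fundamental group has no hyperbolic triangle subgroup. If $\vol\MM$ is less than $0.305$, $0.4575$, $0.61$, $0.7625$ or $0.915$, then $\dim H_1(\MM;\FF_2)$ is at most $7$, $9$, $10$, $19$ or $20$ respectively.
\end{thmC}

\begin{thmD}
Let $\MM$ be a closed, orientable hyperbolic $3$-orbifold whose fundamental group has no hyperbolic triangle subgroup. If $\vol\MM$ is less than $0.07625$, $0.1525$ or $0.22875$, then $\dim H_1(\MM;\FF_2)$ is at most $18$, $22$ or $34$ respectively.
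\end{thmD}

The formulas in Theorems C and D of \cite{Sh} are step functions with these same thresholds. Their values are $7,13,14,28,29$ and $23,43,79$.

The monograph also contains by-products for irreducible underlying manifolds, its Propositions E, F and G. These follow from Proposition \ref{unsplittable} and Proposition A, except for the assertion of Proposition E for volume up to $3.44$ and the two assertions of Proposition F derived from it. We do not reprove those.

\medskip\noindent{\bf The idea of the proof.}
The \emph{weight} of a surface in $|\MM|$ is the number of its singular points. In \cite{Sh} one chooses a complete system of spheres, of arbitrary weights, and bounds its size by following the characteristic suborbifold as spheres are deleted. This requires dandy systems, higher characteristic $2$-orbifolds, clash components and a forest of solid tori, which fill the last two chapters of the monograph. None of them is needed here.

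We decompose $|\MM|$ along spheres of weight $4$ only. Take as many disjoint submanifolds as possible that are bounded by essential spheres of weight $4$ and have first homology of dimension at least $2$, and make each as simple as possible. The complementary regions have homology of dimension at most $1$, so they contribute nothing positive to the Mayer--Vietoris count, however many there are. A characteristic $I$-bundle of negative Euler characteristic in a chosen submanifold would be a ball, and deleting it would simplify the boundary without changing the fundamental group. So there is none, and the Agol--Storm--Thurston inequality gives volume $0.305$ for each boundary sphere.

What remains is to bound the homology of a submanifold that spheres of weight $4$ cannot split further. For this we cut along a sphere, or along tori, of least weight. Deleting at most two $I$-bundles then leaves only solid tori and subsets of balls.

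\medskip\noindent{\bf Foundational material and credit.}
Besides standard topology, we quote the geometrization theorem, the Agol--Storm--Thurston inequality in its published orbifold form (Theorem \ref{guts}), the Gromov--Thurston degree inequality, and two bounds for hyperbolic manifolds (Theorem \ref{manifolds}). All are used in \cite{Sh} as well. Its first two chapters develop the orbifold foundations, including Theorem \ref{guts}, which we take from the earlier literature. The present argument replaces its Chapters 3--5.

Several ideas below come from \cite{Sh}: minimizing weight, the size of a curve, looking at the middle of a sphere, surgering tori along an $I$-bundle, the parity argument for links, and the comparison of volumes in Proposition \ref{unsplittable} (credited there to Agol). Our proof of Proposition A is Shalen's, shortened by averaging. Lemmas \ref{tori} and \ref{spheres} are close in plan to the torus and sphere arguments of \cite{FS}. Those assume that the guts are empty and determine homeomorphism types, while ours allow nonempty guts and bound only homology. The guts of spheres of weight $4$ in $S^3$ are analyzed in \cite{AMMRV}. The main new step is the extremal argument of Section \ref{count}.

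\section{Preliminaries}\label{prelim}

In Sections \ref{prelim}--\ref{count} we fix $\MM$, $V$, $\lambda$, $m$, $n$ and $a$ as in Theorem B, and write $M=|\MM|$.

\begin{para}\label{conventions}
We work in the PL category. Homology has coefficients in $\FF_2$, and $h(X)=\dim H_1(X)$. Topological terms refer to underlying spaces unless the orbifold structure is mentioned. Surfaces in $M$ are compact, orientable and transverse to $\Sigma$. They miss the vertices of $\Sigma$, and their boundaries miss $\Sigma$. Three-dimensional submanifolds are compact and bounded by such surfaces.

For a surface $F$ whose singular points have orders $p_1,\dots,p_w$, put
$$\wt F=w,\qquad \chibar(F)=-\chi(F)+\sum_i(1-1/p_i).$$
Thus $\chibar(F)$ is minus the orbifold Euler characteristic.

A sphere in a $3$-manifold is \emph{essential} if it bounds no ball. An essential sphere cannot lie in a ball. If a disk $D$ meets an essential sphere exactly in $\partial D$, dividing it into disks $D_1$ and $D_2$, then at least one of the spheres $D\cup D_i$ is essential.
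\end{para}

\begin{para}\label{standard}
Let $F\subset M$ be a closed surface whose components have $\chibar\ge0$. We call $F$ \emph{$\MM$-incompressible} if the orbifold group of each component injects into $\pi_1(\MM)$. We use three standard facts; see \cite[Chapter 3]{BMP}.
\begin{enumerate}
\item[(a)] (Loop theorem.) $F$ is $\MM$-incompressible if and only if, for every disk $D$ with $D\cap F=\partial D$ and $\wt D\le1$, the curve $\partial D$ bounds a disk of weight at most $1$ in $F$.
\item[(b)] (Atoroidality.) Each component of an $\MM$-incompressible surface has $\chibar>0$, and hence has non-abelian orbifold group. A simple closed curve on it that bounds no disk of weight at most $1$ in it has infinite order in $\pi_1(\MM)$.
\item[(c)] (Irreducibility.) A sphere with $\chibar<0$ bounds a discal suborbifold, that is, the quotient of a ball by a finite group of rotations. The underlying space of this suborbifold is a ball.
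\end{enumerate}
\end{para}

\begin{lemma}\label{light}
A sphere of weight at most $3$ has $\chibar<0$ and is inessential in $M$. An essential sphere of weight $4$ is $\MM$-incompressible and has $\chibar\ge1/6$.
\end{lemma}

\begin{proof}
A sphere of weight at most $3$ with $\chibar\ge0$ would have weight exactly $3$. It would be $\MM$-incompressible by \ref{standard}(a), and so a negative turnover by \ref{standard}(b). The first assertion now follows from \ref{standard}(c).

Let $S$ be essential of weight $4$. If it were not $\MM$-incompressible, some disk of weight at most $1$ would divide it into two disks of weight $2$. By \ref{conventions} this would give an essential sphere of weight at most $3$. So $S$ is $\MM$-incompressible, and $\chibar(S)>0$. The orders of its singular points are therefore not all $2$, and $\chibar(S)\ge2-\frac32-\frac13=\frac16$.
\end{proof}

\section{Pages and the characteristic suborbifold}

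This section records what we need about $I$-bundles. A $3$-dimensional submanifold $Y\subset M$, not necessarily connected, is \emph{admissible} if $\partial Y$ is nonempty and $\MM$-incompressible.

\begin{definition}\label{page}
A \emph{page} of an admissible $Y$ is a connected suborbifold $P\subset Y$ that is an orbifold $I$-bundle over a $2$-orbifold $\mathfrak B$ of negative Euler characteristic, subject to two conditions. The horizontal boundary $\hor P$ is $P\cap\partial Y$, and no boundary curve of $\hor P$ bounds a disk of weight at most $1$ in $\partial Y$.

The surface $\hor P$ is a two-sheeted orbifold covering of $\mathfrak B$. It has one or two components, each with $\chibar>0$. The covering involution $\iota$ preserves weight, and interchanges the components if there are two. The vertical boundary $\ver P$ is the frontier of $P$ in $Y$. Each of its components is either an annulus of weight $0$, whose boundary curves are interchanged by $\iota$, or a disk of weight $2$, whose boundary is $\iota$-invariant.

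As a space, $P$ is the mapping cylinder of $\hor P\to|\mathfrak B|$. So the pair $(P,\ver P)$ deformation retracts to $(|\mathfrak B|,|\partial\mathfrak B|)$, and $\iota$ is homotopic in $P$ to the inclusion of $\hor P$. Since $|\mathfrak B|$ is a connected $2$-manifold whose boundary contains $|\partial\mathfrak B|$, we have
\begin{equation}\label{one}
\dim H_2(P,\ver P)\le1.
\end{equation}
We use the notation $\hor$, $\ver$ and $\iota$ for disjoint unions of pages as well.
\end{definition}

\begin{theorem}[Agol--Storm--Thurston, Miyamoto]\label{guts}
Every admissible $Y$ contains a (possibly empty) disjoint union of pages $W$ such that
$$V\ge\frac{\voct}2\,\chibar\big(\overline{\partial Y-\hor W}\big).$$
\end{theorem}

This is the guts inequality \cite[Corollary 2.2]{AST}, which incorporates \cite{Mi}, in the orbifold form stated in \cite[\S2.3]{AMMRV}. One splits $\MM$ along an incompressible surface, here $\partial Y$, and removes the $I$-bundle part of the characteristic suborbifold \cite{BS}. What is left is called the guts, and the inequality reads $V\ge\frac12\voct\,\chibar(\partial(\text{guts}))$. We have dropped the non-negative contribution from outside $Y$. We have also ignored vertical boundaries and $I$-bundles of Euler characteristic $0$, which contribute nothing. We call $W$ a \emph{window} of $Y$.

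\begin{lemma}\label{outside}
If $W$ is a window of an admissible $Y$, then every component of $\overline{\partial Y-\hor W}$ is a sphere of weight $4$, a disk of weight $2$, or an annulus of weight $0$.
\end{lemma}

\begin{proof}
For a surface $F$ put $e(F)=\wt F-2\chi(F)$. This is an integer, and $e(F)\le2\chibar(F)$. Let $R=\overline{\partial Y-\hor W}$. Then
$$e(R)\le 4V/\voct<4(0.915\lambda)/3.66=\lambda.$$
If $\Sigma$ is a link, the surface $R\cup\ver W$ has even weight, because it bounds $\overline{Y-W}$. As $\ver W$ has even weight, $e(R)$ is then even. Hence $e(R)\le0$ for both values of $\lambda$.

Disk components of $R$ have weight at least $2$ by Definition \ref{page}, and sphere components have weight at least $4$ by Lemma \ref{light}. So $e\ge0$ on every component, and therefore $e=0$ on every component. A torus of weight $0$ is excluded by \ref{standard}(b), which leaves the three listed types.
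\end{proof}

\begin{lemma}\label{solid}
Let $P$ be a disjoint union of pages of an admissible $Y$, let $Z=\overline{Y-P}$, and let $T$ be a component of $\partial Z$.
\begin{enumerate}
\item If $T$ bounds a submanifold $J\subset M$ containing no component of $\partial Y$, then $J$ is a component of $Z$.
\item If $T$ is a torus of weight $0$, then it bounds a solid torus that is a component of $Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every component of $\overline{M-Z}=P\cup\overline{M-Y}$ contains a component of $\partial Y$, and so is not contained in $J$. Its interior misses $T$, and hence misses $J$. Thus $J\subset Z$, which gives (1).

In (2), $T$ is not $\MM$-incompressible, so it is not a component of $\partial Y$. It therefore contains a boundary curve of $\hor P$, which has infinite order in $\pi_1(\MM)$. Compress $T$ along a disk of weight at most $1$. The resulting sphere has weight at most $2$ and bounds a discal suborbifold. This has finite orbifold group, so it does not contain $T$. Undoing the compression, we see that $T$ bounds a solid torus $J$ whose singular set is empty or a core. The orbifold group of $J$ is abelian, so $J$ contains no component of $\partial Y$, and (1) applies.
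\end{proof}

\section{Tori and spheres of least weight}

The goal of this section is Proposition \ref{unsplittable}, which deals with the parts of $M$ that cannot be split along spheres of weight $4$.

\begin{definition}\label{piece}
A \emph{piece} is a connected $3$-dimensional submanifold $X\subset M$ whose boundary components are spheres of weight $4$, essential in $M$. We allow $X=M$. Let $X^+$ be the closed manifold obtained by capping off $\partial X$ with balls. It is a connected summand of $M$, and
$$h(X)=h(X^+)=\dim H_2(X^+).$$
We call $X$ \emph{unsplittable} if no sphere of weight $4$ in $\inter X$ is essential in $X^+$.

A sphere in $\inter X$ that is essential in $X^+$ is also essential in $M$. Indeed, a ball that it bounded in $M$ could contain no component of $\partial X$, and so would lie in $X$. Note also that $\partial X$ is $\MM$-incompressible by Lemma \ref{light}. To test a closed surface $F\subset\inter X$ for $\MM$-incompressibility, we may therefore apply \ref{standard}(a) to $F\cup\partial X$ and consider only disks in $\inter X$.
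\end{definition}

\begin{lemma}\label{tori}
Let $X$ be a piece such that $N=X^+$ is irreducible and contains an incompressible torus. Then $h(X)\le3$.
\end{lemma}

\begin{proof}
Consider connected submanifolds $A\subset N$ whose boundary is nonempty, lies in $\inter X$, and consists of tori incompressible in $N$. A neighborhood of a suitably placed incompressible torus is an example. Choose $A$ to minimize $\wt\partial A$.

Let $D\subset\inter X$ be a disk with $D\cap\partial A=\partial D$. Then $\partial D$ bounds a disk $E\subset\partial A$. By irreducibility, $\partial A$ is isotopic in $N$ to $(\partial A-E)\cup D$, so $\wt E\le\wt D$. Hence $\partial A$ is $\MM$-incompressible, and each of its components has positive weight. Any component of $A'=\overline{N-A}$ is a competitor to $A$, so its boundary is all of $\partial A$. Thus $A'$ is connected and is also a minimizer. We claim that
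\begin{equation}\label{half}
\dim H_2(A)\le1.
\end{equation}
The same bound then holds for $A'$. Since $\chi(A')=0$, it gives $h(A')\le2$. By excision and duality $H_2(N,A)\cong H^1(A')$, so $\dim H_2(N)\le1+2$, as required.

To prove \eqref{half}, let $W$ be a window of $A\cap X$. By Lemma \ref{outside}, no component of $\overline{\partial A-\hor W}$ has genus one. So some component $Q\subset\partial A$ of $\hor W$ lies in no disk of $\partial A$, and therefore carries a loop that is non-trivial in $\pi_1(N)$. Let $P$ be the page containing $Q$. By the homotopy in Definition \ref{page}, $\iota Q$ also carries a non-trivial loop. Hence $\hor P=Q\cup\iota Q$ lies in $\partial A$, and none of its components lies in a disk. The components of $\overline{\partial A-\hor P}$ are consequently disks, homotopically non-trivial annuli, and whole tori.

The union of $\hor P$ with these disks has positive weight. Indeed, each disk has weight at least $2$; and if there are no disks, $Q$ is an annulus or torus with $\chibar(Q)>0$.

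Put $Z=\overline{A-P}$. A component of $\partial Z$ is either a component of $\partial A$ or a union of disks and annuli glued along their boundaries. So it is a sphere or a torus. The tori involve no disks, and vertical annuli have weight $0$. Hence the tori have total weight less than $\wt\partial A$. Each of them carries a non-trivial loop.

By minimality, every component of $Z$ has a boundary component $T$ that is a sphere or a compressible torus. A compressible torus in an irreducible manifold bounds a solid torus or lies in a ball, and here the latter is impossible. So $T$ bounds a ball or solid torus $J\subset N$. The manifold $\overline{N-Z}=A'\cup P$ is connected and contains an incompressible torus, so it lies outside $\inter J$. Thus $J$ is the given component of $Z$. It follows that $H_2(Z)=0$. Since $H_2(A,Z)\cong H_2(P,\ver P)$, \eqref{one} now gives \eqref{half}.
\end{proof}

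\begin{lemma}\label{spheres}
Let $X$ be an unsplittable piece such that $N=X^+$ contains an essential sphere. Then $h(X)\le2$.
\end{lemma}

\begin{proof}
Among the spheres in $\inter X$ that are essential in $N$, choose $F$ of least weight $w$. By Lemma \ref{light}, Definition \ref{piece} and the hypothesis, $w\ge5$. The \emph{size} of a simple closed curve on a sphere is the smaller of the weights of the two disks it bounds there. For every disk $D\subset\inter X$ with $D\cap F=\partial D$ we have
\begin{equation}\label{swap}
\wt D\ge\size\partial D.
\end{equation}
Otherwise both spheres obtained by surgery along $D$ would have weight less than $w$, although one of them is essential in $N$. In particular, $F$ is $\MM$-incompressible.

Remove an open product neighborhood of $F$ from $X$. This gives an admissible $Y$ with $\partial Y=\partial X\cup F_1\cup F_2$, where the $F_i$ are parallel to $F$ and also satisfy \eqref{swap}. Let $W$ be a window of $Y$, and put $H=\hor W$.

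\smallskip\emph{Step 1: central components.}
For each curve $c$ of $\partial H$ lying in $F_1\cup F_2$ we have
\begin{equation}\label{sizes}
\size\iota c\ge\size c.
\end{equation}
This is trivial if $\iota c=c$. Otherwise $c$ and $\iota c$ bound a vertical annulus $A$ of weight $0$. Let $E\subset\partial Y$ be a disk bounded by $\iota c$, of weight $\size\iota c$. If $c\subset E$, the inequality is clear. If not, push $A\cup E$ off $\partial Y$ keeping $c$ fixed, and apply \eqref{swap}.

For a component $Q$ of $H$, put
$$\mu(Q)=\wt Q+\sum_{c\subset\partial Q}\size c,$$
the sum being over the boundary curves of $Q$. This is at most the weight of the sphere containing $Q$. Call $Q$ \emph{central} if $\mu(Q)=w$. Equivalently, $Q$ lies in some $F_i$ and all its complementary disks there have weight at most $w/2$. By \eqref{sizes}, $\iota$ takes central components to central components. So their union is $\hor P$ for some union $P$ of components of $W$.

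\smallskip\emph{Step 2: every component of $\overline{F_i-\hor P}$ is a disk of weight less than $w/2$, or an annulus of weight $0$ whose boundary curves have size $w/2$.}
We first show that every disk $E\subset F_i$ of weight at least $w/2$ that is bounded by a curve of $\partial H$ contains a central component. We may take $E$ to be minimal under inclusion. Let $Q\subset E$ be the closure of the component of $F_i-\partial H$ adjacent to $\partial E$. Its complementary disks inside $E$ have weight less than $w/2$, and the remaining one has weight at most $w/2$. Since $\wt E\ge w/2>2$, the surface $Q$ is neither an annulus of weight $0$ nor a disk of weight $2$. By Lemma \ref{outside} it is a component of $H$, and so it is central.

In particular $F_i$ contains a central component. (If $F_i$ misses $\partial H$, it is itself one, by Lemma \ref{outside}.) It also follows that the disk components of $\overline{F_i-\hor P}$ have weight less than $w/2$. Let $R$ be any other component. It has at least two complementary disks. Each is the complement of a complementary disk of a central component, and so has weight at least $w/2$. Hence there are exactly two, both of weight $w/2$, and $\wt R=0$.

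\smallskip\emph{Step 3: $P$ consists of at most two pages.}
A central component $Q$ has at most one boundary curve of size $w/2$. If it had two, then $\mu(Q)=w$ would make it an annulus of weight $0$, contrary to $\chibar(Q)>0$. By Step 2, each $F_i$ therefore contains either one central component, or two separated by an annulus.

In the second case let $Q$ be either of the two, and let $c$ be its boundary curve of size $w/2>2$. By \eqref{swap}, $c$ bounds no vertical disk, so $\iota c\ne c$. By \eqref{sizes}, $\iota c$ has size $w/2$. Hence $\iota Q\ne Q$. Now count pages by assigning $1$ to each $\iota$-invariant central component and $\frac12$ to each of the others. Each $F_i$ contributes at most $1$.

\smallskip\emph{Step 4: homology.}
Put $Z=\overline{Y-P}$. By Step 2, $\partial Z-\partial X$ is a union of annuli of weight $0$ and disks of weight less than $w/2$, glued along their boundaries. Its components are thus tori of weight $0$ and spheres of weight less than $w$. These spheres bound balls in $N$, as do the components of $\partial X$.

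Let $Z_0$ be a component of $Z$. If $\partial Z_0$ contains a torus, then $Z_0$ is a solid torus by Lemma \ref{solid}. Otherwise $Z_0$ lies in one of the balls bounded by its boundary spheres. For if it did not, these balls would cover $N-Z_0$, and one of them would contain the essential sphere $F$. Hence $H_2(Z)\to H_2(N)$ is zero.

On the other hand, $H_2(Y)\to H_2(N)$ is onto, because $H_2(N,Y)\cong H_1(F)=0$. By Step 3 and \eqref{one},
$$\dim H_2(N)\le\dim H_2(Y,Z)=\dim H_2(P,\ver P)\le2.$$
\end{proof}

\begin{theorem}[{\cite[Theorem 1.1]{ACS1}, \cite[Theorem 1.2]{CS}}]\label{manifolds}
Let $N$ be a closed, orientable hyperbolic $3$-manifold. If $\vol N\le1.22$ then $h(N)\le3$. If $\vol N\le3.08$ then $h(N)\le5$.
\end{theorem}

\begin{proposition}\label{unsplittable}
Every unsplittable piece $X$ satisfies $h(X)\le a$.
\end{proposition}

\begin{proof}
By Lemmas \ref{tori} and \ref{spheres}, we may assume that $N=X^+$ is irreducible and contains no incompressible torus. By geometrization \cite{BBBMP}, $N$ is then hyperbolic, or is Seifert fibered over $S^2$ with at most three singular fibers. In the second case $\pi_1(N)$ is generated by three elements, so $h(N)\le3$.

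Suppose that $N$ is hyperbolic. By Selberg's lemma, $\MM$ has a manifold covering of some finite degree $d$, whose volume is $dV$. This manifold maps with degree $d$ to $M$, and $M$ maps with degree one to its summand $N$. The Gromov--Thurston inequality for maps between closed hyperbolic manifolds \cite[Chapter C]{BP} gives $dV\ge d\vol N$. So $\vol N\le V<1.83$, and Theorem \ref{manifolds} applies.
\end{proof}

\section{Volume and the homology of the underlying manifold}\label{count}

We now prove Theorem B.

\begin{definition}
A piece $X$ is \emph{large} if $\partial X\ne\emptyset$ and $h(X)\ge2$. Its \emph{complexity} is the pair $(\rank\pi_1(X),\chibar(\partial X))$, ordered lexicographically. A large piece is \emph{minimal} if it contains no large piece of smaller complexity. The numbers $\chibar(\partial X)$ are positive rationals with a common denominator, so every large piece contains a minimal one.
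\end{definition}

\begin{lemma}\label{nopages}
A minimal large piece has no pages.
\end{lemma}

\begin{proof}
Let $P$ be a page of a large piece $X$. We show that $Z=\overline{X-P}$ is a large piece of smaller complexity. Since $H_2(X)$ maps onto $H_2(X^+)$, it has dimension at least $2$. So \eqref{one} gives
\begin{equation}\label{nonzero}
H_2(Z)\ne0.
\end{equation}

A component of $\hor P$ lies in a sphere of weight $4$ and has $\chibar>0$. Each of its boundary curves has two singular points on either side. It is therefore the whole sphere or a disk of weight $2$. In the first case $P=X$, contrary to \eqref{nonzero}.

Thus either $\hor P$ is one disk and $\ver P$ is a disk of weight $2$, or $\hor P$ consists of two disks and $\ver P$ is an annulus of weight $0$. In both cases $P$ is contractible, since $\hor P/\iota$ is a disk. Also $Z$ is connected, since $\ver P$ is.

Let $T$ be the component of $\partial Z$ containing $\ver P$. The other components of $\partial Z$ are components of $\partial X$. If $\hor P$ consisted of two disks on the same sphere, $T$ would be a torus of weight $0$. Then $Z$ would be a solid torus by Lemma \ref{solid}(2), contrary to \eqref{nonzero}. So $T$ is a sphere of weight $4$. If $T$ bounded a ball in $M$, that ball would contain no component of $\partial X$. It would equal $Z$ by Lemma \ref{solid}(1), again contrary to \eqref{nonzero}. Hence $Z$ is a piece.

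The connected surface $\ver P$ lies in the sphere $T\subset Z$, and $P$ is contractible. By van Kampen's theorem $\pi_1(Z)\cong\pi_1(X)$, so $Z$ is large. Finally, $\chibar(\partial Z)=\chibar(\partial X)-\chibar(\hor P)<\chibar(\partial X)$.
\end{proof}

\begin{lemma}\label{bounded}
Let $X$ be a piece that contains no large piece with fundamental group of smaller rank. Then $h(X)\le a$.
\end{lemma}

\begin{proof}
By Proposition \ref{unsplittable}, we may assume that some sphere $S\subset\inter X$ of weight $4$ is essential in $X^+$, and hence in $M$. Remove an open product neighborhood of $S$. This leaves either one piece $X'$, with $\pi_1(X)\cong\pi_1(X')*\mathbf Z$, or two pieces $X'$ and $X''$, with $\pi_1(X)\cong\pi_1(X')*\pi_1(X'')$. In the second case both factors are non-trivial, by the Poincar\'e conjecture. By Grushko's theorem the groups of the new pieces have smaller rank, so these pieces are not large. Hence $h(X)\le2$.
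\end{proof}

\begin{proof}[Proof of Theorem B]
If $b$ disjoint spheres cut $M$ into components $U_1,\dots,U_s$, the Mayer--Vietoris sequence gives
$$h(M)=\sum_j h(U_j)+(b-s+1)=1+b+\sum_j\big(h(U_j)-1\big),$$
where $b-s+1\ge0$. In particular, a family of disjoint large pieces has at most $h(M)/2$ members. Choose such a family $X_1,\dots,X_k$ with $k$ as large as possible. We may take every $X_i$ to be minimal.

If $k=0$, then $h(M)\le a$ by Lemma \ref{bounded}. This is within the asserted bound, because $a=5$ forces $n=2$.

Suppose that $k\ge1$. Put $Y=X_1\cup\dots\cup X_k$, and let $b$ be the number of components of $\partial Y$. Every component of $\overline{M-Y}$ is a piece. None is large, since otherwise we could remove a boundary collar from it and add it to the family. So these components have $h\le1$, while $h(X_i)\le a$ by Lemma \ref{bounded}. Therefore
$$h(M)\le1+b+(a-1)k.$$

It remains to show that $b\le m$ and $k\le n$. By Lemma \ref{nopages}, a window of $Y$ is empty. So Theorem \ref{guts} gives
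$$V\ge\tfrac12\voct\,\chibar(\partial Y)\ge0.305\cdot6\,\chibar(\partial Y).$$
Each component of $\partial Y$ has $\chibar\ge1/6$ by Lemma \ref{light}. Hence $b\le m$.

Similarly, $k\le n$ will follow once we know that $\chibar(\partial X_i)\ge\lambda/6$ for each $i$. This is clear unless $\Sigma$ is a link and $\partial X_i$ is a single sphere. In that case the arcs of $\Sigma\cap X_i$ pair off the four singular points. Their orders are then $p,p,q,q$ with $p$ and $q$ not both $2$, and $\chibar(\partial X_i)=2-2/p-2/q\ge1/3$.
\end{proof}

\section{From manifold homology to orbifold homology}

In this section we drop the standing hypotheses on $\MM$. We still write $M=|\MM|$, and we let $c(L)$ denote the number of components of $L$.

\begin{proof}[Proof of Proposition A]
Each edge or circle $s$ of $\Sigma$ has a meridian class $x_s\in H_1(\MM)$. These classes span the kernel $K$ of the surjection $H_1(\MM)\to H_1(M)$, and at each vertex the three incident classes sum to zero. Put $r=\dim K=\dim H_1(\MM)-h(M)$. We may assume that $r>0$.

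For a linear form $\phi$ on $H_1(\MM)$, let $L_\phi$ be the closure of the union of those $s$ with $\phi(x_s)=1$. By the vertex relations, $L_\phi$ is a link. Let $\MM_\phi$ be the covering of degree at most $2$ defined by $\ker\phi$, and put $M_\phi=|\MM_\phi|$. If $\phi\ne0$, the fixed set of the covering involution of $M_\phi$ is a copy of $L_\phi$. The Smith inequality \cite[Theorem III.4.1]{Br} says that the total mod $2$ Betti number of the fixed set is at most that of $M_\phi$. That is, $2c(L_\phi)\le2+2h(M_\phi)$. So for every $\phi$, including $\phi=0$,
\begin{equation}\tag{$*$}
c(L_\phi)\le1+h(M_\phi).
\end{equation}

Delete from $\Sigma$ every $s$ with $x_s=0$, along with any vertices left isolated. No vertex of valence $1$ remains. At a vertex of valence $2$ the two classes agree, and we merge the two edges. The result is a union $\Sigma'$ of circles and trivalent graphs, each of whose edges and circles carries a non-zero class. Choose $r$ of these edges and circles whose classes form a basis of $K$.

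If $\Sigma$ is a link, take $\phi$ equal to $1$ on this basis. Then $r\le c(L_\phi)\le1+h(M_\phi)$, which is the second assertion.

In general, suppose the basis comes from $e$ edges and $r-e$ circles. Take $\phi$ equal to $1$ on these edges and $0$ on these circles. The link $L_\phi$ contains at least $e$ edges of $\Sigma'$, and hence at least $e$ vertices of $\Sigma'$. At each such vertex $v$, one incident edge $t_v$ is not in $L_\phi$.

For a second linear form $\psi$, put $\nu(\psi)=c(L_\psi-L_\phi)$. If $\psi(x_{t_v})=1$, then $v$ is an endpoint of an arc component of $L_\psi-L_\phi$. If $\psi$ is $1$ on one of the chosen circles, that circle is a component of $L_\psi-L_\phi$. Each of these conditions holds for exactly half of all $\psi$, and an arc has two ends. So the average of $\nu(\psi)$ is at least
$$\frac e4+\frac{r-e}2\ge\frac r4.$$
Since $\nu(0)=0$, we can fix $\psi$ with $r<4\nu(\psi)$.

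Let $\psi'$ be the pullback of $\psi$ to $H_1(\MM_\phi)$. We claim that $c(L_{\psi'})\ge\nu(\psi)$. This is clear if $\phi=0$. Otherwise let $p:M_\phi\to M$ be the projection and $\tau$ the covering involution. Away from $p^{-1}(L_\phi)$, meridians map to meridians. Along $p^{-1}(L_\phi)$ they map to squares, on which $\psi$ vanishes. So the link $L_{\psi'}$ is the closure of $p^{-1}(L_\psi-L_\phi)$. It is $\tau$-invariant and contains only finitely many fixed points of $\tau$. If a component $C$ of $L_{\psi'}$ contains a fixed point, then $\tau$ acts on $C$ as a reflection. Thus $p(C)-L_\phi$ is connected for every component $C$, and the claim follows.

Let $\tMM$ be the covering of $\MM_\phi$ defined by $\ker\psi'$. It has degree at most $4$ over $\MM$. Applying $(*)$ to $\MM_\phi$ and $\psi'$ gives
$$r<4\nu(\psi)\le4+4h(|\tMM|),$$
which is the first assertion.
\end{proof}

\begin{proof}[Proof of Theorems C and D]
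An embedded negative turnover is $\pi_1$-injective by the loop theorem, and its orbifold group is a hyperbolic triangle group. So neither $\MM$ nor any finite covering of it contains one. Let $V=\vol\MM$.

For Theorem C, take $\tMM$ from the second assertion of Proposition A. Its singular set is a link and its volume is at most $2V$. In the five cases, Theorem B bounds $h(M)$ by $3,3,3,5,5$ and $h(|\tMM|)$ by $3,5,6,13,14$. Hence $1+h(M)+h(|\tMM|)$ is at most $7,9,10,19,20$.

For Theorem D, take $\tMM$ from the first assertion. Its volume is at most $4V$, which in the three cases is less than $0.305$, $0.61$ and $0.915$. Whether or not the singular sets are links, Theorem B bounds $h(M)$ by $3$ and $h(|\tMM|)$ by $3,4,7$. Hence $3+h(M)+4h(|\tMM|)$ is at most $18,22,34$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACS1} I.~Agol, M.~Culler and P.~B. Shalen, Dehn surgery, homology and hyperbolic volume, \emph{Algebr. Geom. Topol.} 6 (2006), 2297--2312.

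\bibitem{ACS2} I.~Agol, M.~Culler and P.~B. Shalen, Singular surfaces, mod 2 homology, and hyperbolic volume, I, \emph{Trans. Amer. Math. Soc.} 362 (2010), 3463--3498.

\bibitem{AST} I.~Agol, P.~A. Storm and W.~P. Thurston, Lower bounds on volumes of hyperbolic Haken 3-manifolds, with an appendix by N.~Dunfield, \emph{J. Amer. Math. Soc.} 20 (2007), 1053--1077.

\bibitem{AMMRV} C.~K. Atkinson, J.~Mallepalle, J.~Melby, S.~Rafalski and J.~Vaccaro, Guts and volume for hyperbolic 3-orbifolds with underlying space $S^3$, \emph{Topology Appl.} 243 (2018); arXiv:1703.04160.

\bibitem{BP} R.~Benedetti and C.~Petronio, \emph{Lectures on hyperbolic geometry}, Springer, 1992.

\bibitem{BBBMP} L.~Bessi\`eres, G.~Besson, M.~Boileau, S.~Maillot and J.~Porti, \emph{Geometrisation of 3-manifolds}, EMS Tracts in Mathematics 13, 2010.

\bibitem{BMP} M.~Boileau, S.~Maillot and J.~Porti, \emph{Three-dimensional orbifolds and their geometric structures}, Panoramas et Synth\`eses 15, Soc. Math. France, 2003.

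\bibitem{BS} F.~Bonahon and L.~C. Siebenmann, The characteristic toric splitting of irreducible compact 3-orbifolds, \emph{Math. Ann.} 278 (1987), 441--479.

\bibitem{Br} G.~E. Bredon, \emph{Introduction to compact transformation groups}, Academic Press, 1972.

\bibitem{CS} M.~Culler and P.~B. Shalen, Singular surfaces, mod 2 homology, and hyperbolic volume, II, \emph{Topology Appl.} 158 (2011), 118--131.

\bibitem{FS} D.~Futer and P.~B. Shalen, The underlying manifold of a low-volume hyperbolic 3-orbifold, arXiv:2609.16212 (2026).

\bibitem{Mi} Y.~Miyamoto, Volumes of hyperbolic manifolds with geodesic boundary, \emph{Topology} 33 (1994), 613--629.

\bibitem{Sh} P.~B. Shalen, \emph{Volume and homology for hyperbolic 3-orbifolds}, arXiv:1904.11850 (2019).

\end{thebibliography}

\end{document}
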